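\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{From Nash equilibria to first-order mean field games with local congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study deterministic $N$-player games in which each player chooses a trajectory and reacts to the density of opponents within a distance $\eps_N\to0$. When $N\eps_N^d\to\infty$ and the interaction kernel is a convolution square, we prove that all Nash equilibria, and even all coarse correlated equilibria, converge to the unique equilibrium flow of a first-order mean field game with local coupling. No potential structure is needed. The result covers every increasing power coupling, and the congestion Hamiltonians $|\xi|^2/2(1+m)^\alpha$ with $\alpha\le1$. The shape of the kernel matters: for pairwise interactions, convergence holds for all data if and only if the kernel is positive definite. If players simply count their neighbours in a ball, exact Nash equilibria can have a continuum of different limits. For coarse correlated equilibria the exponent $\alpha=1$ is sharp, although the limit system is monotone up to $\alpha=2$.
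\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider $N$ players moving on the torus $\T$ during a time interval $[0,T]$. Player $i$ chooses a trajectory $\gamma_i\in H^1([0,T];\T)$ with prescribed starting point, and perceives the others only at short range. Fix an even, nonnegative $\zeta\in C_c(\R^d)$ with integral $1$, and let $\zeta_\eps$ be the periodization of $\eps^{-d}\zeta(\cdot/\eps)$. The density of the opponents of player $i$ is
\[
\rho_{-i}(t,x)=\frac1N\sum_{j\ne i}\zeta_\eps(x-\gamma_j(t)),
\]
and this player minimizes
\begin{equation}\label{eq:cost}
J_i(\gamma)=\int_0^T\Big[L\big(\dot\gamma_i,(\zeta_\eps*\rho_{-i})(t,\gamma_i)\big)+\big(\zeta_\eps*f(\rho_{-i})\big)(t,\gamma_i)+c(\gamma_i)\Big]\dd t+g(\gamma_i(T)).
\end{equation}
In the first term the player reads the density at its own position, through the kernel $\zeta*\zeta$, and this density may change the price of speed. The second term is the usual regularization of a local coupling. Either kind of interaction may be absent. In general the game has no potential.

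When $N\to\infty$ and $\eps=\eps_N\to0$, the expected limit is the first-order mean field game (MFG) system with local coupling \cite{LL},
\begin{equation}\label{eq:mfg}
\begin{cases}
-\partial_tu+H(Du,m)=f(m)+c(x), & u(T)=g,\\
\partial_tm-\operatorname{div}\big(mD_\xi H(Du,m)\big)=0, & m(0)=m_0,
\end{cases}
\end{equation}
where $H(\xi,m)=\sup_v\{-\xi\cdot v-L(v,m)\}$. This is a basic model of crowd motion. Its derivation from equilibria of finite games meets two obstacles. There is no diffusion to make the densities strongly compact, and the interaction is not continuous for weak convergence.

The simplest instance is the pairwise game
\begin{equation}\label{eq:pair}
J_i(\gamma)=\int_0^T\Big[\tfrac12|\dot\gamma_i|^2+\frac1N\sum_{j\ne i}K_\eps(\gamma_i-\gamma_j)+c(\gamma_i)\Big]\dd t+g(\gamma_i(T)),
\end{equation}
with $K$ an even probability density, rescaled and periodized like $\zeta$. For fixed $\eps$, games of this type are studied by Machado, Mazanti and Pfeiffer \cite{MMP}. They prove by $\Gamma$-convergence that minimizers of the potential converge to Cournot--Nash equilibria. They reach all Nash equilibria when the interaction is bounded, continuous and independent of $N$, and they ask whether other energies, in particular convex ones, can be treated. Local congestion is the main example of such an energy.

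We use one notion of equilibrium for all information structures. Let $X=(X_1,\dots,X_N)$ be random trajectories with an arbitrary joint law. Set
\[
\mathcal J_N=\frac1N\sum_i\E J_i(X),\qquad U_i(x)=\inf_{\sigma(0)=x}\E J_i(\sigma,X_{-i}),
\]
where the infimum is over deterministic trajectories.

\begin{definition}\label{def:eq}
The \emph{regret} of $X$ is $\mathcal R_N=\mathcal J_N-\frac1N\sum_i\E\,U_i(X_i(0))$. A sequence of profiles is an \emph{asymptotic equilibrium} if $\limsup_N\mathcal R_N\le0$.
\end{definition}

For known initial positions, pure and mixed Nash equilibria have zero regret, and coarse correlated equilibria have nonpositive regret. Nash equilibria with independent, privately observed initial positions also have zero regret. Both information structures of \cite{MMP} are therefore included. Feedback strategies, which react to deviations during the game, are not.

\subsection{Contributions of this work}
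We address the following question.
\begin{quote}\em
If players interact only with their close neighbours, do all the equilibria of the finite games converge to the mean field game with local coupling?
\end{quote}

Theorem~\ref{thm:main} gives a positive answer for the game \eqref{eq:cost}. It assumes that $L$ is concave in $m$, that the total cost $mL(w/m,m)$ is convex in density and flux, and that $f$ is nondecreasing. The only relation between range and population is $N\eps^d\to\infty$, which says that each player has many neighbours. The smoothed density and flux converge strongly, the average cost converges, and the limiting laws of trajectories are Cournot--Nash equilibria. No regularity of the limit is assumed. Existence and uniqueness for \eqref{eq:mfg} come out of the proof.

Theorem~\ref{thm:pair} settles the pairwise game \eqref{eq:pair} for continuous, compactly supported kernels. All equilibria converge to the local MFG, for all data, if and only if $\widehat K\ge0$. Otherwise exact pure Nash equilibria may converge to a different density.

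Section~\ref{sec:counter} contains three further counterexamples. The scaling cannot be weakened to $\inf_N N\eps^d>0$. For the indicator kernel of a ball, the crowd can form a rigid crystal, and every slow translation of that crystal is a Nash equilibrium. Finally, Theorem~\ref{thm:main} fails for congestion exponents $\alpha>1$, including the range $1<\alpha\le2$ in which the limit system satisfies Lions' uniqueness condition.

The proof of convergence does not start from strong compactness. The average cost paid by the players is bounded below by a convex functional of the smoothed density and flux. The cost of a deviation is bounded above by an expression that is concave in the density read by the player. Both bounds survive weak limits. A duality inequality for the limit system then closes the gap between them, and strong convergence follows from the case of equality.

\subsection{Related work}

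\subsubsection*{Convergence of Nash equilibria}
For interactions that are weakly continuous in the distribution of the players, convergence is known in static games \cite{BC14,MMP} and in open-loop differential games \cite{Lacker}. First-order models are treated by Fischer and Silva \cite{FS}. Local couplings have been derived from stochastic games by Cardaliaguet \cite{C17} and, with moderate interactions, by Djete \cite{Djete}.

For first-order models with local coupling, Cardaliaguet \cite{C15} proves the converse statement: a solution of the MFG yields approximate Nash equilibria. Sarrazin \cite{Sarrazin} proves convergence of the minimizers of a particle discretization of the variational problem. To our knowledge, the convergence of arbitrary Nash equilibria to \eqref{eq:mfg} has not been established before, even for separable Hamiltonians.

\subsubsection*{Weak solutions}
Our notion of solution, a subsolution together with an energy identity, is that of \cite{C15,CG,CGPT}. Those works use the variational structure of the separable case. Congestion Hamiltonians were introduced by Lions. Weak solutions with diffusion are constructed in \cite{AP}, and solutions in the sense of monotone operators in \cite{FGT}. The static counterpart of the local model is studied in \cite{BC16}.

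\subsubsection*{Sources of the method}
The combination of a convex total cost with individual costs that are concave in the actions of the others is that of the socially concave games of Even-Dar, Mansour and Nadav \cite{EMN}. Applying Jensen's inequality to a kernel $\zeta*\zeta$ is a device from the blob method of Carrillo, Craig and Patacchini \cite{CCP}. The sign of $\widehat K$ is the known criterion for cluster formation in soft particle systems \cite{Likos}.

\subsection{Examples}\label{sec:examples}
Theorem~\ref{thm:main} applies to
\[
L(v,m)=\tfrac12(1+m)^\alpha|v|^2+b_1m^{\theta_1},\qquad f(m)=b_2m^{\theta_2},
\]
with $0\le\alpha\le1$, $0<\theta_1\le1$, $\theta_2>0$, $b_1,b_2\ge0$ and $b_1+b_2>0$. Indeed, $\phi(m)=m(1+m)^{-\alpha}$ is concave, so that $|w|^2/\phi(m)$ is convex.

The case $\alpha=b_1=0$ gives the classical first-order MFG with an arbitrary power coupling. For $\alpha>0$ one gets Lions' congestion model, in which moving through a crowd is expensive. The case $\alpha=\theta_1=1$, $b_2=0$ is a pairwise game whose interaction is not symmetric.

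\subsection{Organization of this paper}
Section~\ref{sec:prelim} lists the hypotheses and a few tools. Section~\ref{sec:limit} studies the limit game. Section~\ref{sec:conv} proves the convergence results and gives the counterexamples. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\iint$ for the integral over $(0,T)\times\T$, $W_1$ for the Wasserstein distance, and $p'$ for the exponent conjugate to $p$. Let $\eta_\delta$ be a smooth probability density supported in the ball of radius $\delta$. A subscript $\delta$ on any other function or measure denotes convolution in space with $\eta_\delta$. Constants $C$ do not depend on $N$.

To a profile $X$ we attach
\[
\mu^N_t=\frac1N\sum_i\delta_{X_i(t)},\qquad m_0^N=\E\mu^N_0,\qquad Q_N=\frac1N\sum_i\operatorname{Law}(X_i),
\]
and the random density and flux
\[
\rho_N=\zeta_\eps*\mu^N_t,\qquad w_N=\frac1N\sum_i\dot X_i\,\zeta_\eps(\cdot-X_i).
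\]

\subsection{Hypotheses}
Put $\Lambda(v,m)=L(v,m)+f(m)$, and $s(m,w)=mL(w/m,m)$ for $m>0$.

\begin{itemize}
\item[(H1)] The functions $c$ and $g$ are continuous. The functions $L$ and $f$ are continuous and nonnegative, and $f$ is nondecreasing. There are $p>1$, $C_0>0$ and a modulus of continuity $\omega$ such that
\begin{gather*}
L(v,m)\le C_0(1+m)(1+|v|^2),\qquad f(m)\le C_0(1+m^{p-1}),\\
\Lambda(v,m)\ge C_0^{-1}(|v|^2+m^{p-1})-C_0,\\
\Lambda(v,m+h)\le\Lambda(v,m)+\omega(h)\big(1+\Lambda(v,m)\big)\quad\text{for }0\le h\le1.
\end{gather*}
\item[(H2)] The map $m\mapsto L(v,m)$ is concave, the map $v\mapsto L(v,m)-|v|^2/C_0$ is convex, and $s$ is convex on $(0,\infty)\times\R^d$. Either $f$ is strictly increasing or $s$ is strictly convex.
\item[(H3)] We have $\eps=\eps_N\to0$ and $N\eps^d\to\infty$. The measures $m_0^N$ converge narrowly to a bounded density $m_0$, and $\sup_N\|\zeta_\eps*m^N_0\|_{L^r}<\infty$ for $r=\max(p,p')$.
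\end{itemize}

Since $L$ is concave and nonnegative on $[0,\infty)$ as a function of $m$, it is nondecreasing in $m$. We set $s(0,0)=0$ and $s(0,w)=+\infty$ for $w\neq0$. The extended function is convex and lower semicontinuous.

\begin{remark}\label{rem:init}
The bound in (H3) does not depend on the choice of $\zeta$. Indeed, every bounded function with compact support is dominated by a finite sum of multiples of translates of $\zeta$.

The bound is automatic for private initial positions with law $m_0$, since then $m_0^N=m_0$. For the empirical measure of a publicly observed i.i.d.\ sample from $m_0$, Rosenthal's inequality and $N\eps^d\ge1$ give $\E\|\zeta_\eps*m_0^N\|_{L^r}^r\le C$. So the bound holds in probability, and deterministic initial positions satisfying (H3) exist.
\end{remark}

\begin{lemma}\label{lem:exist}
Under \textup{(H1)--(H2)}, for deterministic initial positions, the game \eqref{eq:cost} has a mixed Nash equilibrium.
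\end{lemma}
\begin{proof}
For fixed $N$ the densities $\rho_{-i}$ are uniformly bounded. Comparison with the constant trajectory then confines all best responses to a set $\{\int|\dot\gamma|^2\le C_N\}$, which is compact for uniform convergence. On the product of these sets, $J_i$ is bounded and continuous in $\gamma_{-i}$. It is jointly lower semicontinuous because $L$ is convex in $v$. The mixed best-response correspondence therefore has a closed graph and nonempty convex values, and the Kakutani--Fan--Glicksberg theorem applies.
\end{proof}

\subsection{Young measures}\label{sec:young}
We use the following standard facts, see \cite{Valadier}. Let $Z_N$ be random maps from $(0,T)\times\T$ to $\R^n$ with $\sup_N\E\iint|Z_N|^a<\infty$ for some $a>1$. Along a subsequence, the measures $\dd t\dd x\otimes\operatorname{Law}(Z_N(t,x))$ converge narrowly to a measure $\dd t\dd x\otimes\nu_{t,x}$. Moreover:
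\begin{itemize}
\item $\liminf\E\iint\Psi(Z_N)\ge\iint\langle\nu,\Psi\rangle$ for every lower semicontinuous $\Psi\ge0$;
\item if $\Psi$ is continuous and $\E\iint|\Psi(Z_N)|^b$ is bounded for some $b>1$, then $\E\Psi(Z_N)\rightharpoonup\langle\nu,\Psi\rangle$ in $L^b$;
\item if $\nu_{t,x}=\delta_{Z(t,x)}$ almost everywhere, then $\E\iint|Z_N-Z|\to0$.
\end{itemize}

\begin{lemma}\label{lem:jensen}
Let $\nu$ be a probability measure on $[0,\infty)\times\R^d$, with generic point $(n,q)$ and barycentre $(m,w)$. Then
\[
\langle\nu,\,s(n,q)+nf(n)\rangle\ \ge\ s(m,w)+m\langle\nu,f(n)\rangle .
\]
If the two sides are finite and equal, then $\nu$ is a Dirac mass.
\end{lemma}
\begin{proof}
We may assume that the left side is finite. The difference of the two sides is
\[
\big[\langle\nu,s\rangle-s(m,w)\big]+\big\langle\nu,(n-m)(f(n)-f(m))\big\rangle,
\]
a sum of two nonnegative terms. Suppose that both vanish.

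If $m=0$, then $n=0$ almost surely, and $q=0$ because $s$ is integrable. Let $m>0$. If $f$ is strictly increasing, then $n=m$ almost surely, and $q=w$ because $s(m,\cdot)$ is strictly convex. If $s$ is strictly convex, a supporting affine function at $(m,w)$ touches the extended function $s$ at no other point. Hence $\nu=\delta_{(m,w)}$ again.
\end{proof}

\section{The limit game}\label{sec:limit}

Throughout this section we assume (H1)--(H2), and $m_0$ is a bounded probability density.

\subsection{Weak solutions}
A \emph{flow} is a pair $(m,w)\in L^p\times L^1$ with the following properties: $t\mapsto m_t$ is a narrowly continuous curve of probability measures starting from $m_0$, $\partial_tm+\operatorname{div}w=0$, and $\iint s(m,w)<\infty$. By (H1), a flow satisfies $\iint|w|^2/m<\infty$. We set
\[
\mathcal L(m)=\int_0^T\!\!\int c\dd m_t\dd t+\int g\dd m_T,\qquad
\mathcal S(m,w)=\iint\big[s(m,w)+mf(m)\big]+\mathcal L(m).
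\]

Let $m\in L^p$ and $F\in L^{p'}$ be nonnegative. A function $u\in L^1$, bounded below, is a \emph{subsolution for $(m,F)$} if
\begin{equation}\label{eq:sub}
\iint u\,(\partial_t\varphi+v\cdot D\varphi)\le\iint\big(L(v,m)+F+c\big)\varphi+\int g\,\varphi(T)
\end{equation}
for all $v\in\R^d$ and all nonnegative $\varphi\in C_c^1((0,T]\times\T)$.

Taking $v=0$ shows that, for almost every $x$, the function $t\mapsto u(t,x)+\int_0^t(L(0,m)+F+c)$ has a nondecreasing representative, with $u(T^-,x)\le g(x)$. Hence $u\in L^\infty(0,T;L^1)$, and $u(t)$ converges in $L^1$ as $t\downarrow0$ to a trace $u_0$.

By \eqref{eq:sub}, each $\partial_tu+v\cdot Du$ is a measure with nonnegative singular part. Since $v$ is arbitrary, $Du$ has no singular part, so $Du\in L^1_{\rm loc}$. Taking the supremum over $v$, we see that \eqref{eq:sub} is the weak form of
\[
-\partial_tu+H(Du,m)\le F+c,\qquad u(T)\le g.
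\]

\begin{definition}
A \emph{weak solution} of \eqref{eq:mfg} is a triple $(u,m,w)$ such that $(m,w)$ is a flow, $u$ is a subsolution for $(m,f(m))$, and $\mathcal S(m,w)\le\int u_0m_0$.
\end{definition}

The next lemma mollifies the subsolution and the competitor at the same time. This is what allows us to handle the product of a function of $m$ with a kinetic energy that is merely integrable.

\begin{lemma}\label{lem:dual}
Let $u$ be a subsolution for $(m,F)$, where each $m_t$ is a probability measure. Let $(\bar m,\bar w)$ be a flow. Then, as $\delta\to0$,
\[
\int u_0m_0+\iint R^\delta\le\iint\bar m_\delta\,L\Big(\frac{\bar w_\delta}{\bar m_\delta},m_\delta\Big)+\iint F\bar m+\mathcal L(\bar m)+o(1),
\]
where
\[
R^\delta=\bar m_\delta\,L\Big(\frac{\bar w_\delta}{\bar m_\delta},m_\delta\Big)+\bar m_\delta H(Du_\delta,m_\delta)+\bar w_\delta\cdot Du_\delta\ \ge0 .
\]
Here $\bar w_\delta$ vanishes wherever $\bar m_\delta$ does, and all these terms are set to zero at such points.
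\end{lemma}
\begin{proof}
By concavity, $\eta_\delta*L(v,m)\le L(v,m_\delta)$. So \eqref{eq:sub} gives, for every $x$ and $v$,
\[
\partial_tu_\delta+v\cdot Du_\delta+L(v,m_\delta)+F_\delta+c_\delta\ge0
\]
as measures in $t$. The functions $u_\delta$, $Du_\delta$ and $m_\delta$ are bounded. Taking the supremum over rational $v$, we get
\[
\partial_tu_\delta\ge H(Du_\delta,m_\delta)-F_\delta-c_\delta .
\]
The function $\bar m_\delta$ is absolutely continuous in $t$, with $\partial_t\bar m_\delta=-\operatorname{div}\bar w_\delta$. Multiply by $\bar m_\delta$, integrate by parts, and use $u_\delta(T^-)\le g_\delta$. This yields
\[
\int(u_0)_\delta(m_0)_\delta+\iint\big[\bar m_\delta H(Du_\delta,m_\delta)+\bar w_\delta\cdot Du_\delta\big]\le\iint(F_\delta+c_\delta)\bar m_\delta+\int g_\delta\,(\bar m_T)_\delta .
\]
Add the finite quantity $\iint\bar m_\delta L(\bar w_\delta/\bar m_\delta,m_\delta)$ to both sides. The bilinear terms converge as $\delta\to0$, because $u_0\in L^1$, $m_0\in L^\infty$, $F\in L^{p'}$, $\bar m\in L^p$, and $c,g$ are continuous. The sign of $R^\delta$ follows from the definition of $H$.
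\end{proof}

\subsection{Uniqueness and the Cournot--Nash property}

\begin{proposition}\label{prop:limit}
\textup{(i)} If $(m,w)$ is a flow and $u$ is a subsolution for $(m,F)$, then
\begin{equation}\label{eq:dual}
\int u_0m_0\le\iint\big[s(m,w)+Fm\big]+\mathcal L(m).
\end{equation}

\textup{(ii)} Every weak solution satisfies $\mathcal S(m,w)=\int u_0m_0$ and $w=-mD_\xi H(Du,m)$.

\textup{(iii)} All weak solutions have the same flow.
\end{proposition}
\begin{proof}
(i) Apply Lemma~\ref{lem:dual} with $(\bar m,\bar w)=(m,w)$. The first term on the right is $\iint s(m_\delta,w_\delta)$, which is at most $\iint s(m,w)$ by Jensen's inequality.

(ii) For a weak solution, \eqref{eq:dual} is an equality, and so $\iint R^\delta\to0$. Fatou's lemma gives
\[
L(w/m,m)+H(Du,m)+(w/m)\cdot Du=0\quad\text{a.e. on }\{m>0\}.
\]
Since $L$ is strictly convex and superlinear in $v$, this means that $w/m=-D_\xi H(Du,m)$.

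(iii) Let $(u,m,w)$ and $(u',m',w')$ be weak solutions, and let $(\bar m,\bar w)$ be the average of their flows. Apply Lemma~\ref{lem:dual} to $u$ and to $u'$ with this same competitor, and average the two inequalities. By concavity of $L$ in its second argument,
\[
\frac12\iint\bar m_\delta\Big[L\Big(\frac{\bar w_\delta}{\bar m_\delta},m_\delta\Big)+L\Big(\frac{\bar w_\delta}{\bar m_\delta},m'_\delta\Big)\Big]\le\iint s(\bar m_\delta,\bar w_\delta)\le\iint s(\bar m,\bar w).
\]
Therefore
\[
\frac{\mathcal S(m,w)+\mathcal S(m',w')}2\le\iint\Big[s(\bar m,\bar w)+\bar m\,\frac{f(m)+f(m')}2\Big]+\mathcal L(\bar m).
\]
This forces equality almost everywhere in Lemma~\ref{lem:jensen} for $\nu=\frac12(\delta_{(m,w)}+\delta_{(m',w')})$. So the flows coincide.
\end{proof}

A local cost is defined only almost everywhere, so the Cournot--Nash condition has to be tested against diffuse deviations. For a law $P$ on trajectories with absolutely continuous time marginals, let
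\[
\mathcal C(P\,|\,m)=\int\Big(\int_0^T\big[\Lambda(\dot\gamma,m(t,\gamma))+c(\gamma)\big]\dd t+g(\gamma(T))\Big)\dd P(\gamma).
\]
A law $Q$ with marginal densities $m$, starting from $m_0$, is called a \emph{Cournot--Nash equilibrium} if $\mathcal C(Q\,|\,m)\le\mathcal C(P\,|\,m)$ for every $P$ that starts from $m_0$ and has uniformly bounded densities and speeds.

\begin{proposition}\label{prop:CN}
Let $(u,m,w)$ be a weak solution. If $Q$ has marginals $m$ and is concentrated on solutions of $\dot\gamma=(w/m)(t,\gamma)$, then $Q$ is a Cournot--Nash equilibrium.
\end{proposition}
\begin{proof}
We have $\mathcal C(Q\,|\,m)=\mathcal S(m,w)=\int u_0m_0$. Let $(\bar m,\bar w)$ be the density and flux of a competitor $P$. Then $\bar m\le C$ and $|\bar w|\le C\bar m$, so $\bar m_\delta L(\bar w_\delta/\bar m_\delta,m_\delta)\le C(1+m_\delta)$. Since $m_\delta\to m$ in $L^1$, we may pass to the limit in Lemma~\ref{lem:dual}:
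\[
\int u_0m_0\le\iint\bar m\,\Lambda(\bar w/\bar m,m)+\mathcal L(\bar m)\le\mathcal C(P\,|\,m).
\]
The last inequality is Jensen's inequality in $v$.
\end{proof}

\section{Convergence of Nash equilibria}\label{sec:conv}

\subsection{The general convergence theorem}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H2)} and let $m_0$ be a bounded probability density. Then \eqref{eq:mfg} has a weak solution, whose flow $(m,w)$ is unique. Every asymptotic equilibrium of the games \eqref{eq:cost} that satisfies \textup{(H3)} has the following properties.
\begin{enumerate}
\item[(a)] $\E\iint\big(|\rho_N-m|+|w_N-w|\big)\to0$.
\item[(b)] $\E\sup_tW_1(\mu_t^N,m_t)\to0$ and $\mathcal J_N\to\mathcal S(m,w)$.
\item[(c)] The laws $Q_N$ are tight on $C([0,T];\T)$. Each limit point is a Cournot--Nash equilibrium, concentrated on solutions of $\dot\gamma=(w/m)(t,\gamma)$.
\end{enumerate}
\end{theorem}

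\begin{proof}
Asymptotic equilibria satisfying (H3) exist, by Remark~\ref{rem:init} and Lemma~\ref{lem:exist}. Uniqueness is Proposition~\ref{prop:limit}. It therefore suffices to show that every subsequence of an asymptotic equilibrium has a further subsequence satisfying (a)--(c) for some weak solution.

\smallskip\noindent
\emph{Step 1: a lower bound on what the players pay.}
We have $0\le\rho_N-\rho_{-i}\le h_N$, where $h_N=\|\zeta_\eps\|_\infty/N\to0$. By concavity of $L$, and then by (H1),
\begin{align*}
L\big(\dot X_i,(\zeta_\eps*\rho_{-i})(X_i)\big)+\big(\zeta_\eps*f(\rho_{-i})\big)(X_i)
&\ge\int\zeta_\eps(y-X_i)\,\Lambda(\dot X_i,\rho_{-i}(y))\dd y\\
&\ge(1-\omega(h_N))\int\zeta_\eps(y-X_i)\,\Lambda(\dot X_i,\rho_N(y))\dd y-\omega(h_N).
\end{align*}
Average over $i$ and use the coercivity of $\Lambda$. For large $N$ this gives
\begin{equation}\label{eq:A}
A_N:=\E\iint\rho_N^p+\frac1N\sum_i\E\int_0^T|\dot X_i|^2\dd t\ \le\ C(1+|\mathcal J_N|).
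\end{equation}
Now introduce the velocity dispersion
\[
\Sigma_N(t,y)=\frac1N\sum_i\zeta_\eps(y-X_i)\Big|\dot X_i-\frac{w_N}{\rho_N}(t,y)\Big|^2 .
\]
Apply Jensen's inequality to the convex function $L(\cdot,\rho_N)-|\cdot|^2/C_0$, with the weights $\zeta_\eps(y-X_i)/(N\rho_N)$. We obtain
\begin{equation}\label{eq:lower}
\mathcal J_N\ge(1-\omega(h_N))\,\E\iint\Big[s(\rho_N,w_N)+\rho_Nf(\rho_N)+\frac{\Sigma_N}{C_0}\Big]+\mathcal L(\E\mu^N)-T\omega(h_N).
\end{equation}
In particular, $\mathcal J_N\ge-C$.

\smallskip\noindent
\emph{Step 2: an upper bound on the cost of a deviation.}
Define the deterministic continuous functions
\[
V_N=\zeta_\eps*\E\rho_N,\qquad F_N=\zeta_\eps*\E f(\rho_N),\qquad \ell_N(t,x,v)=L(v,V_N(t,x))+F_N(t,x)+c(x).
\]
Let
\[
u_N(t,x)=\inf_{\sigma(t)=x}\Big\{\int_t^T\ell_N(t',\sigma,\dot\sigma)\dd t'+g(\sigma(T))\Big\}.
\]
This function is bounded and upper semicontinuous. Recall that $\rho_{-i}\le\rho_N$, that $L$ and $f$ are nondecreasing in the density, and that $L$ is concave in it. Hence $U_i\le u_N(0,\cdot)$ for every $i$, and
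\begin{equation}\label{eq:upper}
\mathcal J_N\le\int u_N(0,\cdot)\dd m_0^N+\mathcal R_N .
\end{equation}

\smallskip\noindent
\emph{Step 3: a priori estimates.}
Let $x$ have law $m_0^N$, and let $Y$ be an independent random vector with $|Y|\le1$. The law $\lambda_t$ of $x+tY$ is a convolution of $m_0^N$ with a probability measure. So $\|\zeta_\eps*\lambda_t\|_{L^r}\le C$ by (H3). Since $\zeta$ is even, (H1) and H\"older's inequality give, for $0<\tau\le T$,
\begin{equation}\label{eq:layer}
\begin{aligned}
\E\int_0^\tau\ell_N(t,x+tY,Y)\dd t
&\le C\int_0^\tau\!\!\int\big(1+\E\rho_N+\E f(\rho_N)\big)(\zeta_\eps*\lambda_t)\dd y\dd t\\
&\le C\tau^{1/r}(1+A_N)^{1/r'}.
\end{aligned}
\end{equation}
Take $Y=0$ and $\tau=T$ in \eqref{eq:layer}, and combine with \eqref{eq:upper}. This gives $\mathcal J_N\le C(1+A_N)^{1/r'}$. Since $r'>1$ and $A_N$ is finite, \eqref{eq:A} shows that $A_N$ and $\mathcal J_N$ are bounded.

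It follows that $Q_N$ is tight. Also $\E\iint|w_N|^2/\rho_N\le A_N$, so $\E\iint|w_N|^{2p/(p+1)}$ is bounded by H\"older's inequality. Finally, comparison with constant trajectories gives
\[
-C\le u_N(t,x)\le C+C\int_0^T(V_N+F_N)(t',x)\dd t',
\]
so $u_N$ is bounded in $L^{r'}$.

\smallskip\noindent
\emph{Step 4: weak limits.}
Pass to a subsequence along which
\[
Q_N\to Q,\qquad u_N\rightharpoonup u\ \text{ in }L^{r'},\qquad \mathcal J_N\to\mathcal J,\qquad \E\iint\Sigma_N\to\Sigma,
\]
and $(\rho_N,w_N)$ generates a Young measure $\nu$. Let $(m,w)$ be the barycentre of $\nu$, and let $F=\langle\nu,f(n)\rangle$. Then $V_N\rightharpoonup m$ in $L^p$ and $F_N\rightharpoonup F$ in $L^{p'}$. The density $m$ represents the time marginals of $Q$, and the identity $\partial_t\rho_N+\operatorname{div}w_N=0$ passes to the limit. By \eqref{eq:lower},
\begin{equation}\label{eq:chain1}
\iint\langle\nu,s(n,q)+nf(n)\rangle+\frac\Sigma{C_0}+\mathcal L(m)\le\mathcal J .
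\end{equation}
In particular, $(m,w)$ is a flow.

For fixed $v$ and $x$, dynamic programming shows that
\[
t\mapsto u_N(t,x+tv)+\int_0^t\ell_N(t',x+t'v,v)\dd t'
\]
is nondecreasing. Hence $u_N$ satisfies \eqref{eq:sub} with $(V_N,F_N)$ in place of $(m,F)$. For $\varphi\ge0$, the functional $V\mapsto\iint L(v,V)\varphi$ is concave and continuous on the positive cone of $L^p$. It is therefore weakly upper semicontinuous. So $u$ is a subsolution for $(m,F)$.

\smallskip\noindent
\emph{Step 5: the initial time.}
The measures $m_0^N$ may be atomic, so we cannot pass to the limit directly in \eqref{eq:upper}. Instead we let the deviating player spread out first.

Let $0<\delta\le\tau_0\le\tau\le2\tau_0<T$. In \eqref{eq:layer}, choose $Y$ so that $\tau Y$ has density $\eta_\delta$. Dynamic programming and \eqref{eq:upper} give
\[
\mathcal J_N\le\int u_N(\tau,\cdot)\,(\eta_\delta*m_0^N)+C\tau_0^{1/r}+\mathcal R_N .
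\]
Average over $\tau\in[\tau_0,2\tau_0]$. Let $N\to\infty$, using that $\eta_\delta*m_0^N\to\eta_\delta*m_0$ uniformly. Then let $\delta\to0$, and finally $\tau_0\to0$. We obtain
\begin{equation}\label{eq:chain2}
\mathcal J\le\int u_0m_0 .
\end{equation}

\smallskip\noindent
\emph{Step 6: closing the inequalities.}
Combining \eqref{eq:chain1}, \eqref{eq:chain2} and \eqref{eq:dual}, we find
\[
\iint\langle\nu,s+nf(n)\rangle+\frac\Sigma{C_0}\ \le\ \mathcal J-\mathcal L(m)\ \le\ \int u_0m_0-\mathcal L(m)\ \le\ \iint\big[s(m,w)+m\langle\nu,f(n)\rangle\big].
\]
Lemma~\ref{lem:jensen} shows that all these inequalities are equalities, that $\Sigma=0$, and that $\nu=\delta_{(m,w)}$ almost everywhere. Thus $F=f(m)$, the triple $(u,m,w)$ is a weak solution, and $\mathcal J=\mathcal S(m,w)$. Assertion (a) follows from Section~\ref{sec:young}.

By (a), $\E\int_0^TW_1(\mu^N_t,m_t)\dd t\to0$. Moreover,
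\[
W_1(\mu^N_t,\mu^N_{t'})\le|t-t'|^{1/2}\Big(\frac1N\sum_i\int_0^T|\dot X_i|^2\Big)^{1/2},
\]
and the last factor has bounded expectation. This equicontinuity gives (b).

For (c), let $b$ be a continuous vector field. Inserting the weight $\zeta_\eps(y-X_i)$, whose integral is $1$, we get
\[
\int\!\!\int_0^T|\dot\gamma-b(t,\gamma)|\dd t\dd Q_N\le\Big(T\,\E\iint\Sigma_N\Big)^{1/2}+\E\iint|w_N-\rho_Nb|+o(1).
\]
By lower semicontinuity,
\[
\int\!\!\int_0^T|\dot\gamma-b(t,\gamma)|\dd t\dd Q\le\iint|w-mb| .
\]
Let $b\to w/m$ in $L^1(m\dd t\dd x)$. This shows that $\dot\gamma=(w/m)(t,\gamma)$ for $Q$-almost every $\gamma$, and Proposition~\ref{prop:CN} concludes the proof.
\end{proof}

\subsection{Pairwise interactions: a necessary and sufficient condition}
For the game \eqref{eq:pair}, the expected limit is \eqref{eq:mfg} with $L=\frac12|v|^2+m$ and $f=0$, that is,
\begin{equation}\label{eq:linear}
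-\partial_tu+\tfrac12|Du|^2=m+c,\qquad \partial_tm-\operatorname{div}(mDu)=0 .
\end{equation}
Here $p=r=2$. We write $\widehat K(\xi)=\int K(x)e^{-2\pi i\xi\cdot x}\dd x$.

\begin{theorem}\label{thm:pair}
Let $K\in C_c(\R^d)$ be even and nonnegative, with integral $1$.
\begin{enumerate}
\item[(i)] Suppose that $\widehat K\ge0$. Then, for all $T$ and all continuous $c$ and $g$, every asymptotic equilibrium of \eqref{eq:pair} satisfying \textup{(H3)} has properties \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main}, with the flow $(m,w)$ of \eqref{eq:linear}.
\item[(ii)] Suppose that $\widehat K$ takes a negative value. Then there are $T>0$ and smooth data $c$, $g$, $m_0>0$ with the following property. For any deterministic initial positions satisfying \textup{(H3)}, the games have pure Nash equilibria along no subsequence of which $\sup_tW_1(\mu^N_t,m_t)\to0$, where $m$ is the density of \eqref{eq:linear}.
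\end{enumerate}
\end{theorem}

\begin{proof}
For a probability measure $\lambda$ on $\T$, put
\[
I_\eps(\lambda)=\int\!\!\int K_\eps(x-y)\dd\lambda(x)\dd\lambda(y).
\]
The kernel $K$ is dominated by a finite sum of multiples of translates of $\zeta*\zeta$, so $I_\eps(\lambda)\le C\|\zeta_\eps*\lambda\|_{L^2}^2$. By (H3), $I_\eps(m_0^N*\pi)\le C$ for every probability measure $\pi$. The diagonal terms in $I_\eps(\mu^N_t)$ contribute $K_\eps(0)/N$, which tends to $0$.

\smallskip\noindent
(i) The kernel need not be the square of a nonnegative function, so we replace Step 1 by a Fourier argument. We have
\[
I_\eps(\lambda)=\sum_{k\in\mathbb Z^d}\widehat K(\eps k)|\widehat\lambda(k)|^2,\qquad 0\le\widehat K\le1,
\]
and
\begin{equation}\label{eq:pairJ}
\mathcal J_N=\frac12\int\!\!\int_0^T|\dot\gamma|^2\dd t\dd Q_N+\E\int_0^TI_\eps(\mu_t^N)\dd t+\mathcal L(\E\mu^N)+o(1).
\end{equation}
Let $A_N$ be the sum of the first two terms on the right. In Step 2, take $V_N=K_\eps*\E\mu^N_t$ and $F_N=0$. Then \eqref{eq:upper} holds, because $K\ge0$, and $\iint V_N^2\le A_N$.

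The Cauchy--Schwarz inequality for the positive form $I_\eps$ gives
\[
\int V_N(t,\cdot)\dd\lambda_t\le I_\eps(\E\mu^N_t)^{1/2}I_\eps(\lambda_t)^{1/2}\le C\big(\E I_\eps(\mu^N_t)\big)^{1/2}.
\]
Hence the final bound in \eqref{eq:layer} holds with $r=2$. As in Step 3, $A_N$ is bounded.

Along a subsequence, $Q_N\to Q$, $u_N\rightharpoonup u$, $\mathcal J_N\to\mathcal J$, and $V_N\rightharpoonup m$ in $L^2$, where $m$ is the density of $Q$. Let $w$ be the flux of $Q$. The arguments of Steps 4 and 5 show that $u$ is a subsolution for $(m,0)$ and that $\mathcal J\le\int u_0m_0$.

By a diagonal extraction, we may also assume that the limits
\[
d_k=\lim_N\int_0^T\operatorname{Var}\big(\widehat{\mu^N_t}(k)\big)\dd t
\]
exist for all $k$. Fatou's lemma in \eqref{eq:pairJ}, followed by \eqref{eq:dual}, gives
\[
\frac12\int\!\!\int_0^T|\dot\gamma|^2\dd t\dd Q+\iint m^2+\sum_kd_k\ \le\ \mathcal J-\mathcal L(m)\ \le\ \iint\Big[\frac{|w|^2}{2m}+m^2\Big].
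\]
The kinetic energy of $Q$ is at least $\iint|w|^2/2m$, with equality only if $\dot\gamma=(w/m)(t,\gamma)$ almost surely. So this equality holds, $(u,m,w)$ is a weak solution, $\mathcal J=\mathcal S(m,w)$, and every $d_k$ vanishes.

Each Fourier coefficient of $\mu^N_t$ therefore converges to that of $m_t$ in $L^2(\mathbb P\otimes\mathrm dt)$. Hence $\E\int_0^TW_1(\mu^N_t,m_t)\dd t\to0$, and we conclude as in Step 6.

\smallskip\noindent
(ii) Let $K^R$ be the $R$-periodization of $K$, and define
\[
\kappa=\inf\Big\{R^d\!\int\!\!\int K^R(x-y)\dd\pi(x)\dd\pi(y):\ R>0,\ \pi\text{ a probability measure on }\R^d/R\mathbb Z^d\Big\}.
\]
By continuity of $\widehat K$, there are $R$ and $\xi\in R^{-1}\mathbb Z^d$ with $\widehat K(\xi)<0$. The density $R^{-d}(1+\cos2\pi\xi\cdot x)$ then shows that $\kappa\le1+\widehat K(\xi)/2<1$.

Choose $c=\frac12\cos2\pi x_1$, $g=0$ and $m_0=1-c$. The solution of \eqref{eq:linear} is $u=T-t$, $m=m_0$, $w=0$. Define
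\[
\mathcal E_\kappa(n)=\int\Big(\frac\kappa2n^2+cn\Big).
\]
The derivative of $\mathcal E_\kappa$ at $m_0$ in the direction $-c$ is $-(1-\kappa)\int c^2<0$. So there is a smooth probability density $m_1$ with $\mathcal E_\kappa(m_1)<\mathcal E_\kappa(m_0)$.

As in \cite{MMP}, the potential
\[
\mathcal P_N(\gamma)=\frac1N\sum_i\int_0^T\big[\tfrac12|\dot\gamma_i|^2+c(\gamma_i)\big]\dd t+\frac1{2N^2}\sum_{i\ne j}\int_0^TK_\eps(\gamma_i-\gamma_j)\dd t
\]
has minimizers, and they are pure Nash equilibria. We show that they cannot converge to $m_0$ when $T$ is large.

\emph{Lower bound.} Let $K$ be supported in $[-R_0,R_0]^d$, and cut $\T$ into cubes $D$ of side $l$. Rescale the restriction of a measure $\lambda$ to $D$ by the factor $1/\eps$, and place it in a torus of side $l/\eps+R_0$. Its periodic copies do not interact, so the definition of $\kappa$ bounds its energy from below. Since $K\ge0$, we may discard the interactions between different cubes, and we get
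\[
I_\eps(\lambda)\ge\kappa\sum_D\frac{\lambda(D)^2}{(l+\eps R_0)^d}.
\]
Suppose that $\mu^N_t\to m_0$ for every $t$ along a subsequence. Letting $N\to\infty$ and then $l\to0$, Fatou's lemma gives
\begin{equation}\label{eq:Plow}
\liminf_N\mathcal P_N\ge T\,\mathcal E_\kappa(m_0).
\end{equation}

\emph{Upper bound.} Since $K$ is continuous, the infimum defining $\kappa$ can be approached by smooth densities. Choose a smooth periodic $\varrho\ge0$, with mean $1$, whose energy $\kappa'$ is so close to $\kappa$ that $\mathcal E_{\kappa'}(m_1)<\mathcal E_\kappa(m_0)$. Let $n_\eps$ be the probability density on $[0,1)^d$ proportional to $m_1(x)\varrho(x/\eps)$. These densities are uniformly bounded. They converge weakly to $m_1$, and periodic averaging gives $I_\eps(n_\eps)\to\kappa'\int m_1^2$.

Let the players move independently, in three stages.
\begin{itemize}
\item On $[0,\tau]$, with $\tau\le1/2$, each player moves in a straight line by a random vector with density $\eta_\tau$.
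\item On $[\tau,1]$, each player moves in a straight line, inside $[0,1)^d$, to an independent point with density $n_\eps$.
\item On $[1,T]$, the players stay at rest.
\end{itemize}
Since $K\ge0$, the expected interaction at each time is at most $I_\eps$ of the average law of the players. The first stage thus costs at most $C\tau$, which is less than $1$ for small $\tau$.

At time $\tau$ and for large $N$, the average law has density at most $2\|m_0\|_\infty$. During the second stage, its density is at most $2^d\max(2\|m_0\|_\infty,\|n_\eps\|_\infty)$. The minimum of $\mathcal P_N$ is at most its expectation, so
\[
\limsup_N\min\mathcal P_N\le C_1+(T-1)\,\mathcal E_{\kappa'}(m_1),
\]
where $C_1$ depends neither on $T$ nor on the initial positions. For large $T$ this contradicts \eqref{eq:Plow}.
\end{proof}

\subsection{Further counterexamples}\label{sec:counter}

\begin{example}[Finitely many neighbours]
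In \eqref{eq:pair}, take $c=g=0$ and $m_0=1$. Put $N=M^d$ players at rest on the grid $M^{-1}\mathbb Z^d$, and let $\eps=\lambda/M$ with $\lambda>0$ small and fixed. Nobody interacts, so this is a Nash equilibrium with cost $0$, whereas \eqref{eq:linear} predicts the cost $T$. All of (H3) holds except $N\eps^d\to\infty$.
\end{example}

\begin{example}[Counting neighbours in a ball]
Let $d\le3$, let $B$ be the open unit ball, and let $K=\mathbf 1_B/|B|$. Take $m_0=1$, $\eps=1/M$ and $N=kM^d$, and start $k$ players at each site of the lattice $\eps\mathbb Z^d$ in $\T$. Hypothesis (H3) holds when $k,M\to\infty$. Suppose that $c$ and $g$ are Lipschitz.

We claim that $\gamma_i=x_i+z$ is a pure Nash equilibrium of \eqref{eq:pair} for \emph{every} Lipschitz path $z$ with $z(0)=0$ and
\begin{equation}\label{eq:pin}
\|\dot z\|_\infty+T\operatorname{Lip}(c)+\operatorname{Lip}(g)\le(2/|B|)^{1/2}.
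\end{equation}

First, every point outside $\mathbb Z^d$ is at distance less than $1$ from two lattice points. Indeed, let $a=|x|_\infty\in(0,\frac12]$. Then $|x|^2\le3/4$, and a suitable neighbour $e$ of the origin satisfies $|x-e|^2\le1-a(2-da)<1$.

A player therefore sees $k-1$ opponents at its own site, $k$ at any other site, and at least $2k-1$ off the moving lattice. So being off the lattice costs at least $1/|B|$ more per unit time. Consider a deviation $x_i+z+y$ with $y(0)=0$. Since $\dot y=0$ almost everywhere on $\{y\in\eps\mathbb Z^d\}$,
\[
\int_0^T\Big[\frac12|\dot y|^2+\frac1{|B|}\mathbf 1_{\{y\notin\eps\mathbb Z^d\}}\Big]\dd t\ge\Big(\frac2{|B|}\Big)^{1/2}\int_0^T|\dot y|\dd t .
\]
The remaining terms of the cost decrease by at most $\int_0^T|\dot y|\dd t$ times the left side of \eqref{eq:pin}. This proves the claim.

The limiting flow is $(1,\dot z)$. For small data there is thus a continuum of limits, of which at most one is the flow of \eqref{eq:linear}.
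\end{example}

\begin{example}[Congestion exponents larger than one]\label{ex:alpha}
In \eqref{eq:cost}, take $d=1$, $f=c=g=0$, $m_0=1$, $X_i(0)=i/N$, and, up to an additive constant,
\[
L(v,m)=\tfrac12\psi(m)v^2-bv+m,\qquad\psi(m)=(a+m)^\alpha,\qquad a,b>0 .
\]
The system \eqref{eq:mfg} has the classical solution with $m=1$ and $w=b/\psi(1)$. It satisfies Lions' uniqueness condition $mH_{\xi m}^2<-4H_mH_{\xi\xi}$ whenever $\alpha\le2$. Theorem~\ref{thm:main} applies for $\alpha\le1$. We show that its conclusion fails for every $\alpha>1$, if $a$ is small and $b$ is large.

Let $\varrho$ be the $1$-periodic function equal to $1/2$ on $[0,\frac12)$ and to $3/2$ on $[\frac12,1)$, and let $\langle\cdot\rangle$ denote the average over a period. The functions $m^\alpha$ and $m^{1-\alpha}$ are strictly convex. Hence, for small $a$,
\begin{equation}\label{eq:wave}
\Big\langle\frac\varrho{\psi(\varrho)}\Big\rangle>\frac1{\psi(1)}>\frac1{\langle\psi(\varrho)\rangle}.
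\end{equation}
Put $v^*=b/\psi(\varrho)$. Since $\varrho$ takes two values, there is a speed $\sigma$ such that $\varrho\,(v^*-\sigma)$ is a nonzero constant. Take integers $k=k_N\to\infty$ with $k\eps\to0$, and a phase $\Theta$ uniform on $[0,1]$. The density $\varrho(k(x-\sigma t)+\Theta)$ is then a travelling wave transported by the velocity $v^*(k(x-\sigma t)+\Theta)$.

During $[0,1/k]$, let the players move linearly, in order, by distances $O(1/k)$, to $N$ points that cut this density into equal masses. Speeds and perceived densities stay bounded, so this stage costs $O(1/k)$. Afterwards, let them follow the velocity of the wave.

Since $N\eps\to\infty$, the perceived density equals that of the wave up to $o(1)$, except within distance $O(\eps)$ of its jumps. Each player crosses a diverging number of periods. The cost of each player therefore tends to
\[
T\Big(\langle\varrho^2\rangle-\frac{b^2}2\Big\langle\frac\varrho{\psi(\varrho)}\Big\rangle\Big).
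\]
A deviating player does not know $\Theta$. After time $1/k$, it faces the expected Lagrangian
\[
\tfrac12\big(\langle\psi(\varrho)\rangle+o(1)\big)v^2-bv+1+o(1),
\]
uniformly in time and space. Its best cost tends to $T\big(1-b^2/(2\langle\psi(\varrho)\rangle)\big)$.

By \eqref{eq:wave}, this is the larger of the two costs when $b$ is large. So the profiles are exact coarse correlated equilibria for large $N$. Their flux converges weakly to $b\langle\varrho/\psi(\varrho)\rangle$, which differs from $b/\psi(1)$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The first-order MFG with local coupling is the limit of all equilibria of a large class of deterministic games, as soon as each player has many neighbours. The limit depends on the way in which players measure density, and in the pairwise case the exact condition is positive definiteness. We leave the following questions open.
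\begin{itemize}
\item Example~\ref{ex:alpha} uses correlation between the players. We do not know whether Nash equilibria converge for congestion exponents $1<\alpha\le2$.
\item Couplings that are convex in the density are covered only in the regularized form $\zeta_\eps*f(\rho_{-i})$. Do Nash equilibria converge when such an $f$ is applied directly to the density at the player's position?
\item When $\widehat K$ changes sign, we have shown that convergence fails, but we have not described the whole set of limits.
\end{itemize}

\end{document}
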